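\documentclass[12pt,a4paper]{article}

\usepackage{amsmath, amssymb}
\usepackage{theorem}

\def\qed{{\hfill $\diamondsuit$}}
\def\E{{\mathbb E}}
\def\Prob{{\mathbb P}}
\def\one{{\mathbf 1}}
\def\cA{{\mathcal A}}
\def\cG{{\mathcal G}}
\def\tG{{\widetilde G}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{notation}[proposition]{Notation}
}

\title{Chorded cycles and unimodality of genus distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

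\maketitle

\begin{abstract}
Sort the embeddings of a connected graph into oriented surfaces by their
genus. A long-standing conjecture says that the resulting sequence of numbers
is unimodal. We prove it for every large graph in which the number of
disjoint chorded cycles is at least a fixed fraction of the first Betti
number. In particular, the conjecture holds for all but finitely many simple
cubic planar graphs, and for all but finitely many simple graphs with
valencies between $3$ and $d$ that exclude a given minor. For the same graphs
we obtain a Gaussian local limit law.
\end{abstract}

\section{Introduction and main results}

Counting the embeddings of a given graph into a surface of given genus is one
of the basic enumeration problems of topological graph theory~\cite{GroFur}.
It is closely tied to factorizations in the symmetric group, and Burman and
Zvonkine~\cite{BurZvo} used this tie to find a formula for the number of
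$1$-faced embeddings of an arbitrary graph. No comparable formula is known
for the other genera. Even finding the smallest genus that occurs is
NP-hard~\cite{Tho}. The main open question therefore concerns the shape of
the whole sequence.

\subsection{Genus distributions}

All our graphs are finite. They are connected unless we say otherwise, and
they may have loops and multiple edges. We write $\beta$ for the first Betti
number of a graph, that is, for its number of independent cycles.

An {\em embedding} of a graph is a choice of a cyclic order of the half-edges
at each vertex. It determines a closed oriented surface in which the graph is
drawn with discs as faces; see~\cite{LanZvo}. The genus of this surface is
called the genus of the embedding.

\begin{definition}
The {\em genus distribution} of a graph is the sequence $(a_k)$, where $a_k$
is the proportion of its embeddings that have genus~$k$. Thus $a_k$ is the
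probability that the genus $g$ of a uniformly random embedding equals~$k$. We
denote the mean and the variance of $g$ by $\mu$ and~$\sigma^2$.
\end{definition}

\begin{example}
For the graph with two vertices and three parallel edges we have
$a_0=a_1=1/2$. If $N$ copies of it are joined into a chain by bridges, then
$a_k=2^{-N}\binom Nk$. For $K_{3,3}$ we have $a_1=5/8$ and $a_2=3/8$.
\end{example}

\begin{conjecture} \label{Conj:unimodal}
The genus distribution of every graph is unimodal.
\end{conjecture}

In 1989 Gross, Robbins and Tucker~\cite{GRT} conjectured the stronger
property of log-concavity, $a_k^2\ge a_{k-1}a_{k+1}$. It was confirmed for
bouquets~\cite{GRT}, for ladders~\cite{FGS}, and for various other graphs
built by repeating a fixed piece~\cite{GMTW,Ma}. In general it is false, as
was shown by Mohar~\cite{Mohar}. There are even outerplanar counterexamples
with valencies at most~$3$, see~\cite{Zeros}. Conjecture~\ref{Conj:unimodal}
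is what survives. To our knowledge, its published cases, including the recent
work on wheels~\cite{ChenYang}, rest on an explicit formula or a recursion
for the numbers~$a_k$. Our result needs neither.

\begin{definition}
A {\em chorded cycle} is a cycle together with one more edge that joins two
distinct vertices of the cycle. A graph is {\em $\eps$-chorded} if it
contains at least $\eps\beta$ chorded cycles, no two of which have a common
vertex.
\end{definition}

\begin{theorem} \label{Thm:unimodal}
For every $\eps>0$ there is a $\beta_0$ such that every $\eps$-chorded graph
with $\beta\ge\beta_0$ has a unimodal genus distribution. More precisely, the
maximum of $(a_k)$ is attained at one value of $k$ or at two consecutive
values. The nonzero terms strictly increase before the maximum and strictly
decrease after it.
\end{theorem}

The theorem is about all the terms of the sequence, including the
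exponentially small ones at its two ends. In many natural classes of graphs
its assumption holds automatically.

\begin{corollary} \label{Cor:minor}
Fix $d$ and $t$. Among the simple graphs with valencies between $3$ and $d$
and with no $K_t$ minor, all but finitely many have a unimodal genus
distribution. This applies, in particular, to simple cubic planar graphs, and
to simple cubic graphs that can be drawn on a fixed surface.
\end{corollary}

\begin{example}
In a triangulation of a closed surface with a simple graph and at least four
vertices, every edge is a chord of a $4$-cycle. So
Theorem~\ref{Thm:unimodal} covers all large triangulations with bounded
valencies, whatever their genus. The product of a $3$-vertex path with an
edge is a chorded cycle. So the theorem covers the product of an edge with
any large graph of bounded valency, for instance with an expander.
\end{example}

\begin{example}
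The valencies need not be bounded. With probability tending to~$1$, a random
labelled connected planar graph contains linearly many disjoint copies
of~$K_4$, see~\cite{MSW}. Thus Conjecture~\ref{Conj:unimodal} holds for
almost all planar graphs.
\end{example}

\begin{remark}
We do not settle Conjecture~\ref{Conj:unimodal} in full.
Theorem~\ref{Thm:unimodal} says nothing about small graphs. Nor does it apply
to graphs with few disjoint chorded cycles, such as cubic graphs of large
girth or dense graphs.
\end{remark}

\subsection{The normal law}

Asymptotic normality of the genus is known for linear families of
graphs~\cite{ZPC} and has been studied for wheels~\cite{ChenYang}. We prove
it under a single assumption on the variance.

\begin{theorem} \label{Thm:CLT}
Fix $\eps>0$. For every sequence of graphs with $\beta\to\infty$ and
$\sigma^2\ge\eps\beta$, the variable $(g-\mu)/\sigma$ converges in law to the
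standard normal distribution.
\end{theorem}

For $\eps$-chorded graphs this can be sharpened to a statement about
individual terms. Write $\varphi(x)=(2\pi)^{-1/2}e^{-x^2/2}$.

\begin{theorem} \label{Thm:local}
Fix $\eps>0$ and consider a sequence of $\eps$-chorded graphs with
$\beta\to\infty$. Then $\sigma^2/\beta$ stays between two positive constants,
and
$$
\sup_k\Bigl|\,\sigma a_k-\varphi\Bigl(\frac{k-\mu}{\sigma}\Bigr)\Bigr|\to0 .
$$
Moreover, for every fixed $A$ and all large enough $\beta$ we have
$a_k^2>a_{k-1}a_{k+1}$ whenever $|k-\mu|\le A\sigma$.
\end{theorem}

So for these graphs log-concavity can fail only in tails whose total mass
tends to zero.

\begin{remark}
Our results can be read as statements about products of transpositions. Let
$\tG$ be obtained from $G$ by inserting a vertex into every edge. View the
edges of $\tG$ as transpositions of its vertices, and let $c_s$ be the number
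of orderings of the edges for which the product has $s$ cycles. An ordering
defines an embedding, whose faces correspond to the cycles of the
product~\cite[Section~3]{BurZvo}. The edges of $\tG$ are the half-edges
of~$G$, so a uniform ordering gives a uniform embedding. Hence
$c_{\beta+1-2k}$ is proportional to~$a_k$, and under the assumptions of
Theorem~\ref{Thm:unimodal} the sequence $c_{\beta+1},c_{\beta-1},\dots$ is
unimodal. The Hurwitz polynomials of~\cite{BurZvo} are generating functions
for such orderings.
\end{remark}

The proof of Theorem~\ref{Thm:unimodal} goes as follows. A chorded cycle acts
as a switch: it has two positions, and passing from one to the other changes
the genus by exactly~$1$ (Section~\ref{Sec:switches}). If $(a_k)$ has a local
maximum at~$k$, then in a typical embedding of genus $k$ the two positions
occur almost equally often. We show that this forces $k$ to be within
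$O(\sigma)$ of the mean (Section~\ref{Sec:peaks}). In that range the sequence
is log-concave by Theorem~\ref{Thm:local} (Section~\ref{Sec:normal}).
Corollary~\ref{Cor:minor} is deduced in the Appendix.

Two of the ideas are borrowed. Extracting a binomial summand is a standard
way of passing from a central to a local limit theorem~\cite{DavMcD,PenPer}.
Our estimate for long faces is modelled on the exploration argument of
Aizenman, Kesten and Newman in percolation~\cite{AKN}.

\section{Random embeddings and switches} \label{Sec:switches}

In this section we put independent coordinates on the set of embeddings and
construct the switches.

Consider two operations on a graph: erasing a vertex of valency $1$ together
with its edge, and erasing a vertex of valency $2$ while merging its two
edges. They change neither $\beta$ nor the genus distribution, and they take
disjoint chorded cycles to disjoint chorded cycles. So in
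Sections~\ref{Sec:switches}--\ref{Sec:normal} we assume that all valencies
are at least~$3$. The number $m$ of edges then satisfies
$$
\beta\le m\le3\beta .
$$

We encode an embedding by the permutation $\rho$ of the $2m$ half-edges whose
cycles are the chosen cyclic orders. Let $\alpha$ be the involution that
exchanges the two halves of each edge. We identify a half-edge $h$ with the
corner between $h$ and $\rho(h)$. Then the faces are the cycles of
$\alpha\rho$, where the right factor acts first. By Euler's formula their
number is
\begin{equation} \label{Eq:Euler}
F=\beta+1-2g .
\end{equation}

\begin{proposition} \label{Prop:coord}
The set of embeddings can be written as a product of at most $2m$ finite sets
in such a way that changing one coordinate changes the genus by at most~$1$.
The cyclic order at a vertex of valency $d$ is described by $d-1$ of the
coordinates, each taking fewer than $d$ values.
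\end{proposition}

\paragraph{Proof.} Let $h_1,\dots,h_d$ be the half-edges at a vertex, and
consider the products of transpositions
$$
(h_d\,h_{j_d})\cdots(h_3\,h_{j_3})(h_2\,h_{j_2}),\qquad 1\le j_i<i .
$$
Each factor inserts one new element into the cycle built so far, so the
product is a $d$-cycle. It sends $h_d$ to $h_{j_d}$, so by induction it
determines all the $j_i$. Therefore each of the $(d-1)!$ cyclic orders is
obtained exactly once. We take the numbers $j_i$ at all the vertices as
coordinates.

Changing a coordinate removes one transposition from the product $\alpha\rho$
and inserts another. Each of these two steps changes the number of cycles
by~$1$. By~\eqref{Eq:Euler} the genus changes by at most~$1$. \qed

\begin{proposition} \label{Prop:switch}
Let $W$ be the set of vertices of a chorded cycle. There are two choices
$\rho^-$ and $\rho^+$ of cyclic orders at the vertices of $W$ with the
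following property. Whatever the cyclic orders at the other vertices,
replacing $\rho^-$ by $\rho^+$ increases the genus by exactly~$1$.
\end{proposition}

\paragraph{Proof.} Draw the cycle in the plane with the chord inside it. At
every vertex of $W$, put all the remaining half-edges outside the cycle. This
defines $\rho^-$. The two regions inside the cycle are faces of the
embedding, whatever happens at the other vertices.

Let $y$ be a half-edge of the chord, and let $x$ and $z$ be the half-edges
just before and just after it. The corners $x$ and $y$ lie in the two inner
faces. The corner $z$ is outside the cycle, so it lies in a third face.
Define $\rho^+$ by exchanging $y$ and $z$ in their cyclic order. This
multiplies $\rho$, and hence $\alpha\rho$, on the right by the $3$-cycle
$(x\,y\,z)$. Since $x$, $y$ and $z$ lie in three different cycles of
$\alpha\rho$, these cycles merge into one. Thus $F$ decreases by~$2$. \qed

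\begin{remark}
Proposition~\ref{Prop:switch} is the only property of chorded cycles that is
used in the proofs of Theorems~\ref{Thm:unimodal} and~\ref{Thm:local}.
\end{remark}

For the rest of this section and throughout the next one, the graph is
$\eps$-chorded. The letters $c$ and $C$ denote positive constants that depend
only on~$\eps$.

\begin{notation}
Put $R=\lceil12/\eps\rceil$ and $q=R^{-R}$. The valencies add up to
$2m\le6\beta$. So among our disjoint chorded cycles there are
$$
N\ge\eps\beta/2\ge\eps m/6
$$
in each of which the valencies add up to at most~$R$. We fix them and call
their vertex sets {\em blocks}. The {\em state} of a block is the collection
of cyclic orders at its vertices. It is described by at most $R$ coordinates,
each with at most $R$ values, so every state has probability at least~$q$.

A block is {\em positive} if its state is $\rho^+$, {\em negative} if its
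state is $\rho^-$, and {\em active} in both cases. We denote the numbers of
positive and negative blocks by $X$ and~$Y$. Finally, we write
$b_s(j)=2^{-s}\binom sj$, which is $0$ unless $0\le j\le s$.
\end{notation}

\begin{proposition} \label{Prop:binomial}
{\rm(i)} Condition on everything except the signs of the active blocks, and
let $s$ be the number of active blocks. Then $g-X$ is constant, and $X=j$
with probability $b_s(j)$.

{\rm(ii)} Each of the events $X<qN/2$ and $Y<qN/2$ has probability at most
$e^{-qN/8}$.

{\rm(iii)} We have $qN/2\le\sigma^2\le2m$.

{\rm(iv)} We have $|\E\,e^{itg}|\le e^{-cmt^2}$ for $|t|\le\pi$.
\end{proposition}

\paragraph{Proof.} The blocks are independent and the two signs are equally
likely, so (i) follows from Proposition~\ref{Prop:switch}. Each of $X$ and
$Y$ is a sum of independent indicators with total mean at least $qN$, and
(ii) is Chernoff's bound.

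By (i) we have $\sigma^2\ge\E(X+Y)/4\ge qN/2$. On the other hand, revealing
the coordinates one by one writes $g-\mu$ as a sum of at most $2m$ martingale
differences, each bounded by~$1$. This proves (iii).

Using (i) again, we get
$$
|\E\,e^{itg}|\le\E\cos(t/2)^{X+Y}\le\bigl(1-2q(1-\cos(t/2))\bigr)^N .
$$
Since $1-\cos(t/2)\ge t^2/\pi^2$ for $|t|\le\pi$, this gives (iv). \qed

\section{Peaks and the mean} \label{Sec:peaks}

\begin{definition}
An integer $k$ is a {\em peak} if $a_k>0$, $a_k\ge a_{k-1}$ and
$a_k\ge a_{k+1}$.
\end{definition}

This section is devoted to the following statement.

\begin{proposition} \label{Prop:peaks}
If $m$ is large enough in terms of $\eps$, then every peak $k$ satisfies
$|k-\mu|\le C\sqrt m$.
\end{proposition}

\begin{notation}
When $a_k>0$, we write $\Prob_k$ and $\E_k$ for probability and expectation
conditioned on $g=k$. We put
$$
U=X-Y,\qquad T=X+Y+2 .
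$$
\end{notation}

The first lemma holds for every $k$. It says that a genus far from the mean
can be reached only if the switches are unbalanced or few of them are active.

\begin{lemma} \label{Lem:mean}
If $a_k>0$, then
$$
|k-\mu|\le Cm\;\E_k\,\frac{|U|+2}{T}.
$$
\end{lemma}

\paragraph{Proof.} We start with an estimate for binomial coefficients. For
$0\le j\le s$, put $\psi(s,j)=(|2j-s|+1)/(s+1)$. We claim that
\begin{equation} \label{Eq:ratio}
b_s(j+r)\ge\bigl(1-12R^2\psi(s,j)\bigr)\,b_s(j)\qquad\mbox{for }|r|\le R .
\end{equation}
We may assume that $\psi=\psi(s,j)<1/(12R^2)$. Then every $l$ with
$|l-j|<R$ satisfies $\min(l,s-l)\ge(s+1)/4$ and
$|2l-s|+1\le2R(s+1)\psi$. Hence both ratios
$$
\frac{b_s(l+1)}{b_s(l)}=1-\frac{2l-s+1}{l+1},\qquad
\frac{b_s(l-1)}{b_s(l)}=1-\frac{s-2l+1}{s-l+1}
$$
are at least $1-8R\psi$. Multiplying at most $R$ of them
gives~\eqref{Eq:ratio}.

Now let $Z_1,\dots,Z_M$, where $M\le2m$, be the states of the blocks and the
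coordinates that belong to no block, listed in any order. They are
independent, and changing one of them changes $g$ by at most~$R$. Put
$$
D_i=\E(g\mid Z_1,\dots,Z_i)-\E(g\mid Z_1,\dots,Z_{i-1}).
$$
Then $|D_i|\le R$, and
\begin{equation} \label{Eq:martingale}
(k-\mu)\,a_k=\sum_{i=1}^M\E\bigl(D_i\,\one_{g=k}\bigr).
\end{equation}

The key observation is that $D_i$ does not depend on the sign of an active
block $Z_l$ with $l\ne i$. For $l>i$ this is clear. For $l<i$, changing the
sign shifts both conditional expectations by the same amount $\pm1$, by
Proposition~\ref{Prop:switch}.

Fix $i$. Let $\cG$ record all the $Z_l$ with $l\ne i$, except that for an
active block it records only that the block is active. Let $s$ be the number
of active blocks other than $Z_i$, and $J$ the number of positive ones among
them. Given $\cG$, the variables $Z_i$ and $J$ are independent, $J$ has
distribution $b_s$, and
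$$
g=f(Z_i)+J,\qquad D_i=\delta(Z_i).
$$
Here $f$ and $\delta$ are functions determined by $\cG$. Any two values of
$f$ differ by at most~$R$, and $\delta(Z_i)$ has mean zero given $\cG$.

Put $w(z)=b_s(k-f(z))$ and $w_0=\min_zw(z)$. Since $\delta(Z_i)$ has mean
zero,
$$
\bigl|\E(D_i\one_{g=k}\mid\cG)\bigr|
=\bigl|\E\bigl(\delta(Z_i)(w(Z_i)-w_0)\mid\cG\bigr)\bigr|
\le R\;\E\bigl(w(Z_i)-w_0\mid\cG\bigr).
$$
If $w(z)=0$, then $w(z)-w_0=0$. Otherwise~\eqref{Eq:ratio} gives
$w(z)-w_0\le12R^2\,\psi(s,k-f(z))\,w(z)$. Averaging over $\cG$, we obtain
$$
\bigl|\E(D_i\one_{g=k})\bigr|\le12R^3\,a_k\,\E_k\,\psi(s,J).
$$
Finally, $|2J-s|\le|U|+1$ and $s+1\ge\max(1,X+Y)\ge T/3$. Thus
$\psi(s,J)\le3(|U|+2)/T$, and the lemma follows
from~\eqref{Eq:martingale}. \qed

\bigskip

Next we show that at a peak the switches are balanced.

\begin{lemma} \label{Lem:balance}
If $k$ is a peak, then $\E_k(U^2/T^2)\le3\,\E_k(1/T)$. Consequently,
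\begin{equation} \label{Eq:key}
|k-\mu|\le Cm\,\bigl(\E_k(1/T)\bigr)^{1/2}.
\end{equation}
\end{lemma}

\paragraph{Proof.} For $0\le j\le s$ we have
$$
b_s(j+1)=\frac{s-j}{j+1}\,b_s(j),\qquad b_s(j-1)=\frac{j}{s-j+1}\,b_s(j).
$$
So Proposition~\ref{Prop:binomial}(i) gives
$$
a_{k+1}\ge a_k\,\E_k\frac{Y}{X+1},\qquad a_{k-1}\ge a_k\,\E_k\frac{X}{Y+1}.
$$
At a peak $a_{k+1}+a_{k-1}\le2a_k$. Therefore the variable
$$
Q=\frac{Y}{X+1}+\frac{X}{Y+1}-2=\frac{4(U^2-T)}{T^2-U^2}
$$
satisfies $\E_kQ\le0$.

If $U^2\ge T$, then $Q\ge4U^2/T^2-4/T$. If $U^2<T$, then $T^2-U^2\ge T^2/2$,
so $Q\ge-8/T$, while $4U^2/T^2\le4/T$. In both cases
$Q\ge4U^2/T^2-12/T$. This proves the first statement. The second follows from
it by Lemma~\ref{Lem:mean} and the Cauchy--Schwarz inequality. \qed

\bigskip

It remains to show that at a peak many blocks are active. This requires an
argument, because $a_k$ may be exponentially small, and the embeddings of
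genus $k$ may look nothing like a random embedding. We first prove a weak
bound and then improve it.

\begin{lemma} \label{Lem:active}
Let $k$ be a peak and let $0<\lambda<1$. Then
$$
\Prob_k\Bigl(X<\frac{\lambda^RN}{R+1}-R\Bigr)\le3R^3\lambda .
$$
\end{lemma}

\paragraph{Proof.} For $0\le j\le R$, let $n_j$ be the number of blocks whose
state differs from $\rho^+$ in exactly $j$ coordinates. Thus $n_0=X$. For
$1\le j\le R$, let $E_j$ be the set of embeddings of genus $k$ that satisfy
$$
n_{j-1}+1\le\lambda n_j .
$$

Given $\rho\in E_j$, choose one of its $n_j(\rho)$ blocks at distance $j$
from $\rho^+$ and correct the first wrong coordinate of this block. Call the
result $\rho'$, and give the pair $(\rho,\rho')$ the weight $1/n_j(\rho)$.
The total weight of all pairs is $|E_j|$.

Now count the same weight from the side of $\rho'$. Its genus is $k-1$, $k$
or $k+1$, by Proposition~\ref{Prop:coord}. We have
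$n_{j-1}(\rho')=n_{j-1}(\rho)+1$, so the weight of a pair is at most
$\lambda/n_{j-1}(\rho')$. To recover $\rho$ from $\rho'$ we must choose a
block at distance $j-1$, one of its coordinates, and a value for this
coordinate. There are at most $R^2n_{j-1}(\rho')$ choices. So each $\rho'$
receives weight at most $\lambda R^2$. Since $k$ is a peak,
$$
\Prob(E_j)\le\lambda R^2(a_{k-1}+a_k+a_{k+1})\le3\lambda R^2a_k .
$$

An embedding of genus $k$ that lies in none of the $E_j$ satisfies
$n_{j-1}>\lambda n_j-1$ for all~$j$. At least one of the $n_j$ is not less
than $N/(R+1)$. Hence $n_0\ge\lambda^RN/(R+1)-R$. \qed

\begin{lemma} \label{Lem:lower}
There is an $\eta>0$, depending only on $\eps$, such that for large $m$ every
integer $k$ with $|k-\mu|\le\eta m$ satisfies $a_k\ge e^{-qN/16}$.
\end{lemma}

\paragraph{Proof.} Since $N\ge\eps m/6$, we can choose $\eta$ so small that,
for all large~$m$,
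$$
2\eta m\le qN/2\qquad\mbox{and}\qquad
\sum_{j\le2\eta m}\binom Nj\le\frac12\,e^{qN/16}.
$$
By Proposition~\ref{Prop:binomial}(ii),(iii) and Chebyshev's inequality, for
large $m$ at least half of all embeddings satisfy $X\ge qN/2$, $Y\ge qN/2$
and $|g-\mu|\le\eta m$. Each of them can be turned into an embedding of genus
$k$ by changing the signs of at most $2\eta m$ active blocks. The original
embedding is determined by the new one and by the set of changed blocks. So
every embedding of genus $k$ arises at most $\frac12e^{qN/16}$ times. \qed

\paragraph{Proof of Proposition~\ref{Prop:peaks}.} Let $k$ be a peak. For
fixed $\lambda$ and large $m$, Lemma~\ref{Lem:active} gives
$$
\E_k(1/T)\le3R^3\lambda+\Bigl(\frac{\lambda^RN}{R+1}-R\Bigr)^{-1}.
$$
Choose first $\lambda$ small and then $m$ large, both in terms of $\eps$
only. Then~\eqref{Eq:key} gives $|k-\mu|\le\eta m$, with the $\eta$ of
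Lemma~\ref{Lem:lower}. That lemma and Proposition~\ref{Prop:binomial}(ii) now
yield
$$
\Prob_k(X<qN/2)\le\frac{e^{-qN/8}}{a_k}\le e^{-qN/16}.
$$
Hence $\E_k(1/T)\le2/(qN)+e^{-qN/16}\le C/m$. A second application
of~\eqref{Eq:key} completes the proof. \qed

\section{Long faces and the normal law} \label{Sec:normal}

In this section we prove the three theorems. To prove Theorem~\ref{Thm:CLT}
we split the faces into two classes. Short faces that avoid vertices of large
valency are only locally dependent. The number of all the other faces has a
small variance. The two lemmas below hold for every graph.

Let $f_h$ be the face that contains the corner $h$, and let $\ell_h$ be its
length. We {\em explore} $f_h$ as follows. Put $h_0=h$. At step $t+1$, reveal
$\rho(h_t)$ and put $h_{t+1}=\alpha\rho(h_t)$. Stop on returning to $h$,
which happens after $\ell_h$ steps.

At any moment, the revealed values of $\rho$ arrange the half-edges at each
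vertex into chains, and the cyclic order of these chains is uniformly
distributed. The current half-edge $h_t$ is the end of a chain. If there are
other chains at its vertex, then $\rho(h_t)$ is the beginning of one of them,
chosen uniformly.

\begin{lemma} \label{Lem:variance}
Let $\cA$ be any set of cyclic sequences of half-edges, and let $F_\cA$ be
the number of faces that belong to~$\cA$. Then
$$
\Var F_\cA\le6\sum_h\sum_{j\ge0}2^{-j/2}\,p_{h,j}^{1/2},
\qquad
p_{h,j}=\Prob\bigl(f_h\in\cA,\ 2^j\le\ell_h<2^{j+1}\bigr).
$$
\end{lemma}

\paragraph{Proof.} Fix $h$, and let $M_t$ be the conditional expectation of
$F_\cA-\E F_\cA$ given the first $t$ steps of the exploration of~$f_h$. We
claim that the increments of this martingale are bounded by~$4$.

Indeed, let $y$ and $y'$ be two possible values of $\rho(h_t)$. Exchange the
chains that begin with $y$ and $y'$ in the cyclic order. This is a bijection
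between the remaining embeddings with $\rho(h_t)=y$ and those with
$\rho(h_t)=y'$. It changes $\rho$ on at most four half-edges. A face that
contains none of them is a face of both embeddings, so $F_\cA$ changes by at
most~$4$. The claim follows, and it gives $\E M_t^2\le16t$.

Let $\xi_{h,j}$ be equal to $1/\ell_h$ on the event that defines $p_{h,j}$,
and to $0$ otherwise. Then $F_\cA=\sum_{h,j}\xi_{h,j}$. The variable
$\xi_{h,j}$ is determined by the first $2^{j+1}$ steps of the exploration
of~$f_h$. Therefore
$$
\Cov(\xi_{h,j},F_\cA)=\E\bigl(\xi_{h,j}M_{2^{j+1}}\bigr)
\le2^{-j}p_{h,j}^{1/2}\cdot4\cdot2^{(j+1)/2}
\le6\cdot2^{-j/2}p_{h,j}^{1/2}.
$$
It remains to sum over $h$ and~$j$. \qed

\begin{lemma} \label{Lem:split}
Let $K\ge2$ be a power of $2$, and put $D=K^3+K$. Let $F_1$ be the number of
faces that have length at least $K$ or pass through a vertex of valency
greater than~$D$. Then
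$$
\Var F_1\le100\,m/\sqrt K .
$$
\end{lemma}

\paragraph{Proof.} Apply Lemma~\ref{Lem:variance} to the set $\cA$ of such
faces. Since $\sum_{j\ge0}2^{-j/2}<4$, the terms with $2^j\ge K$ contribute
at most $48m/\sqrt K$.

A face that passes through a vertex of valency greater than $D$ contains a
corner $h$ such that $\alpha(h)$ is at this vertex. The exploration of such
an $f_h$ stops only when $\rho(h_t)=\alpha(h)$. At each of the first $K-1$
steps this has conditional probability at most $1/(D-K)$. Hence
$\Prob(\ell_h<K)\le K/(D-K)=1/K^2$.

So the expected number of faces in $\cA$ of length less than $K$ is at most
$2m/K^2$. Each of them has fewer than $K$ corners. Thus the probabilities
$p_h=\Prob(f_h\in\cA,\ \ell_h<K)$ satisfy $\sum_hp_h\le2m/K$, and by the
Cauchy--Schwarz inequality $\sum_hp_h^{1/2}\le2m/\sqrt K$. Therefore the
terms with $2^j<K$ also contribute at most $48m/\sqrt K$. \qed

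\bigskip

We will use the following theorem of Baldi and Rinott~\cite{BalRin}. Consider
$n$ random variables with values in $[0,1]$, placed at the vertices of a
graph with valencies at most $B$, where $B\ge1$. Suppose that any two
disjoint sets of vertices with no edge between them carry independent
families of variables. Let $S$ be the sum of the variables and let
$v=\Var S>0$. Then the distribution function of $(S-\E S)/\sqrt v$ differs
from the standard normal one by at most an absolute constant times
$(nB^2v^{-3/2})^{1/2}$.

\paragraph{Proof of Theorem~\ref{Thm:CLT}.} By~\eqref{Eq:Euler} it suffices
to prove asymptotic normality for $F$, and we have
$\Var F=4\sigma^2\ge\eps m$. Fix $K$ and write $F=F_0+F_1$, with $F_1$ and
$\cA$ as in Lemma~\ref{Lem:split}. Then
$$
\Var F_1\le\gamma_K^2\Var F,\qquad\gamma_K=10\,\eps^{-1/2}K^{-1/4}.
$$
Take $K$ so large that $\gamma_K<1/2$. Then $\Var F_0\ge\eps m/4$.

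We have $F_0=\sum_h\one_{f_h\notin\cA}/\ell_h$. Let $V_h$ be the set of
vertices that can be reached from the vertex of $h$ by a path with fewer than
$K$ edges, all of whose vertices have valency at most~$D$. The term indexed
by $h$ depends only on the cyclic orders at the vertices of~$V_h$. Join $h$
and $h'$ if $V_h$ meets $V_{h'}$. The resulting graph has valencies at most
$D^{2K+1}$, a bound that does not depend on~$m$. By the theorem of Baldi and
Rinott, $F_0$ is asymptotically normal.

After centring and normalization, $F$ and $F_0$ are at distance at most
$2\gamma_K$ in~$L^2$. Since $\gamma_K\to0$ as $K\to\infty$, the variable $F$
is asymptotically normal too. \qed

\paragraph{Proof of Theorem~\ref{Thm:local}.} The bounds on $\sigma^2$ are
Proposition~\ref{Prop:binomial}(iii). In particular, Theorem~\ref{Thm:CLT}
applies, so
$$
\chi(u):=\E\,e^{iu(g-\mu)/\sigma}\to e^{-u^2/2}
$$
for every~$u$. By Proposition~\ref{Prop:binomial}(iii),(iv) we have
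$|\chi(u)|\le e^{-cu^2}$ for $|u|\le\pi\sigma$.

Write $\nabla a_k=a_{k+1}-a_k$ and $x=(k-\mu)/\sigma$. For $r=0,1,2$, Fourier
inversion gives
$$
\sigma^{r+1}\nabla^ra_k=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}
\bigl(\sigma(e^{-iu/\sigma}-1)\bigr)^r\,e^{-iux}\,\chi(u)\,du .
$$
By dominated convergence,
$\sigma^{r+1}\nabla^ra_k=\varphi^{(r)}(x)+o(1)$ uniformly in~$k$. The case
$r=0$ is the local limit law. Further, we have
$(\varphi')^2-\varphi\varphi''=\varphi^2$, so
$$
a_{k+1}^2-a_ka_{k+2}=(\nabla a_k)^2-a_k\nabla^2a_k
=\sigma^{-4}\bigl(\varphi(x)^2+o(1)\bigr).
$$
For large $\beta$ this is positive whenever $|x|\le A+1$. \qed

\paragraph{Proof of Theorem~\ref{Thm:unimodal}.} It suffices to show that, in
any sequence of $\eps$-chorded graphs with $\beta\to\infty$, the conclusion
holds from some point on. By Propositions~\ref{Prop:peaks}
and~\ref{Prop:binomial}(iii), there is a constant $A$ such that all the peaks
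lie in the interval $|k-\mu|\le A\sigma$. By Theorem~\ref{Thm:local}, on this
interval $a_k$ is positive and the ratio $a_{k+1}/a_k$ is strictly
decreasing. If $k<k'$ are two peaks, then
$a_{k+1}/a_k\le1\le a_{k'}/a_{k'-1}$, which forces $k'=k+1$. So there is
either one peak or two consecutive ones.

Let $k_0$ be the first peak. Suppose that $j<k_0$, $a_j>0$ and
$a_j\ge a_{j+1}$. Then the largest of the terms $a_i$ with $i\le j$ gives a
peak before $k_0$, a contradiction. Thus the nonzero terms strictly increase
up to~$k_0$. By the same argument they strictly decrease after the last
peak. \qed

\section*{Appendix: chorded cycles in graphs with an excluded minor}

\setcounter{section}{1}
\setcounter{proposition}{0}
\renewcommand{\thesection}{\Alph{section}}

Here we prove Corollary~\ref{Cor:minor}. We need two known results.

The first is due to Dirac and Plummer~\cite{Dirac,Plummer}. A simple
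$2$-connected graph with $n\ge3$ vertices and no chorded cycle (such graphs
are called minimally $2$-connected) has at least $(n+4)/3$ vertices of
valency~$2$.

The second is the separator theorem of Alon, Seymour and Thomas~\cite{AST}.
From a graph with $n$ vertices and no $K_t$ minor one can remove at most
$t^{3/2}\sqrt n$ vertices so that every remaining component has at most
$2n/3$ vertices.

\begin{lemma} \label{Lem:chordless}
In a simple graph with no chorded cycle, at least one tenth of the vertices
have valency at most~$2$.
\end{lemma}

\paragraph{Proof.} We may assume that the graph has an edge. Let $l$ be the
number of vertices of valency at most~$2$. By a {\em piece} we mean a bridge
or a maximal $2$-connected subgraph. Consider the tree whose nodes are the
pieces and the cut vertices, each cut vertex being joined to the pieces that
contain it. For every vertex of valency at most $2$ that is not a cut vertex,
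attach a new leaf to its piece.

A bridge gives a node of valency~$2$. By the theorem of Dirac and Plummer, a
$2$-connected piece $P$ with $|P|$ vertices gives a node of valency
$e\ge(|P|+4)/3$. Thus $e\ge3$ and $|P|\le3e\le9(e-2)$. A vertex of valency at
least $3$ that lies in no $2$-connected piece is a cut vertex, and it gives a
node of valency at least~$3$.

The only leaves of the tree are the new ones, and there are at most $l$ of
them. So the sum of $e-2$ over the other nodes, where $e$ is the valency of
the node, is less than~$l$. It follows that the graph has at most $9l$
vertices of valency at least~$3$. \qed

\paragraph{Proof of Corollary~\ref{Cor:minor}.} Let $G$ be a graph as in the
corollary, with $n$ vertices. Fix $L$, and apply the separator theorem
repeatedly to the components that have more than $L$ vertices. When a
component with $s$ vertices is split, charge $t^{3/2}/\sqrt s$ to each of its
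vertices. The sizes of the successive components that contain a given vertex
decrease geometrically, so its total charge is $O(t^{3/2}/\sqrt L)$. Hence,
for some $L=L(d,t)$, we can remove at most $n/(40d)$ vertices from $G$ and
leave components with at most $L$ vertices each.

At most $n/40$ of the remaining vertices have lost a neighbour, and only they
can have valency at most~$2$. By Lemma~\ref{Lem:chordless}, the components
with no chorded cycle contain at most $n/4$ vertices in total. So at least
$n/2$ vertices lie in components that have a chorded cycle, and $G$ contains
at least $n/(2L)$ disjoint chorded cycles.

Since $n/2\le\beta\le dn/2$, the graph $G$ is $1/(dL)$-chorded, and $\beta$
tends to infinity with~$n$. It remains to apply
Theorem~\ref{Thm:unimodal}. \qed

\end{document}
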